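# Learning in Redundant Networks: Concentration, Equilibrium Selection and Invariant Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine the stochastic replicator dynamics introduced by Mertikopoulos and Moustakas for routing under fluctuating delays. These authors proved recurrence and concentration in irreducible networks with an interior equilibrium, and they conjectured an analogue for reducible networks. We show that, in *every* network, the traffic of slow learners concentrates around the Wardrop set with exponentially small tails. Moreover, the noise selects one of finitely many Wardrop flows, generically an extreme way of dividing the equilibrium loads among the users.

This decides the strong form of the conjecture. Given an interior equilibrium, the transition probabilities converge in total variation from every interior flow if and only if the total loads determine the individual ones. Weak convergence to an invariant measure holds much more widely: for all delay functions in networks with this property, and for generic delay functions in all other networks.

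## 1. Introduction

When the paths of a network overlap, many traffic distributions produce the same congestion. The Wardrop equilibria then form a polytope along which all delays are constant, so users who respond only to delays feel no force along it. If the delays also fluctuate, nothing obvious stops the users from wandering over this polytope. *Do they wander forever, or does the noise choose an equilibrium for them?*

Mertikopoulos and Moustakas (2009), henceforth [MM], studied the stochastic replicator dynamics that arise in this setting. Their Theorem 4.6 concerns an irreducible network with an interior equilibrium. It states that slow learning is recurrent, and that the transition probabilities converge in total variation to an invariant measure which satisfies a Chebyshev bound around the equilibrium. In the second remark after that theorem, they conjecture that in reducible networks the transition probabilities still converge to an invariant distribution concentrated around the Wardrop set.

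The later results known to us do not cover this case. Mertikopoulos and Staudigl (2018) control time averages in convex problems, but their invariant measures require strong convexity. Lotidis et al. (2025) treat strongly monotone and null-monotone games, and a reducible network lies between these classes. The persistence theory of Hening and Nguyen (2018) assumes nondegenerate noise, as does the classification of stable Lotka–Volterra systems by Ramirez Osorio (2026). In a reducible network, the restoring force and the noise both vanish along the redundant directions. Finally, Benaïm, Hahn and Tough (2026) give a criterion for convergence in law to a mixture, but it takes as input the sets to which the process converges.

We exploit the degeneracy by projecting the state onto the Wardrop set with respect to relative entropy. The projection carries no Brownian term. It is driven only by an Itô correction, which is the gradient of a *concave* quadratic function, and this pushes it toward the boundary.

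### 1.1. Outline

Section 2 sets up the model and distinguishes redundancy that is *shared* between users from redundancy among the paths of one user. In Section 3 we prove concentration around the Wardrop set (Theorem 3.1). In Section 4 we show that the projection converges (Theorem 4.2). Neither result assumes anything about the network or the type of its equilibria. For generic learning rates, the limit is extreme (Theorem 4.4).

Section 5 proves weak convergence of the transition probabilities (Theorem 5.2) and determines when they converge in total variation (Corollary 5.4). One case of weak convergence is left open: networks with shared redundancy whose delay functions are degenerate, a condition of measure zero.

### 1.2. Notational Conventions

The Euclidean norm is $|\cdot|$, and inequalities between vectors are coordinatewise. We write the learning rates as $\lambda_i=\varepsilon\ell_i$, with $\ell_i>0$ fixed. The letters $C,c$ denote positive constants that may change from line to line. They depend on the congestion model, the noise intensities and $\ell$, but never on $\varepsilon$ or the initial flow. *Slow learning* means $\varepsilon<\varepsilon_0$, where $\varepsilon_0\le1$ is a constant of the same kind.

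## 2. Preliminaries

### 2.1. Networks, Flows and Redundancy

Let $\mathcal E$ be a finite set of edges. Each of finitely many users $i$ routes traffic at rate $\rho_i>0$ over a finite set $\mathcal A_i$ of paths, which have distinct incidence vectors $P_\alpha\in\{0,1\}^{\mathcal E}$. Let $\mathcal A$ be the disjoint union of the $\mathcal A_i$. The flows form the polytope
$$\Delta=\Big\{x\in\mathbb R^{\mathcal A}: x\ge0,\ \sum\nolimits_{\alpha\in\mathcal A_i}x_\alpha=\rho_i\text{ for all }i\Big\}.$$
Its tangent space is $Z$, and $Z_S$ consists of the tangent vectors supported in $S\subseteq\mathcal A$. A flow has *individual loads* $y_i=\sum_{\alpha\in\mathcal A_i}x_\alpha P_\alpha$, and we define the linear maps $Ux=(y_i)_i$ and $Px=\sum_iy_i$.

As in [MM], the network is *reducible* if $Z\cap\ker P\ne\{0\}$. We need a finer notion.

**Definition 2.1.** A network has *shared redundancy* if some $z\in Z$ has $Pz=0$ but $Uz\ne0$.

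Irreducible networks and single-user networks have no shared redundancy. The reducible network in Figure 1(b) of [MM] does.

The delay functions $\phi_r$ are $C^1$ on the range of feasible loads, with $\phi_r'\ge m>0$. A Wardrop flow uses only paths of minimum delay. We recall from [MM, Section 2.3] that these flows form the polytope $\Delta^*=\{x\in\Delta:Px=y^*\}$, where $\langle\phi(y^*),Px-y^*\rangle\ge0$ on $\Delta$. Hence the *adjoint potential* satisfies
$$\Lambda(x):=\langle\phi(Px),Px-y^*\rangle\ge m|Px-y^*|^2.\tag{2.1}$$

### 2.2. The Dynamics and the Noise Potential

Let $W$ be a Wiener process in $\mathbb R^{\mathcal E}$ with filtration $(\mathcal F_t)$, and let $\sigma$ be a diagonal matrix with constant entries $\sigma_r>0$. Write $Y=PX$ and $p_i=(UX)_i/\rho_i$. The dynamics of [MM] are
$$dX_\alpha=\lambda_iX_\alpha\,\big\langle P_\alpha-p_i,\ -\phi(Y)\,dt+\sigma\,dW\big\rangle,\qquad\alpha\in\mathcal A_i.\tag{2.2}$$
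The coefficients are $C\varepsilon$-Lipschitz on $\Delta$. Solutions keep their support for all time and define a Feller semigroup $(T_t)$ on $\Delta$.

Define the *noise potential* and its bilinear form by
$$V(x)=\frac12\sum_{i,r}\frac{\ell_i\sigma_r^2}{\rho_i}\,y_{ir}(\rho_i-y_{ir}),\qquad B(z,z')=\sum_{i,r}\frac{\ell_i\sigma_r^2}{\rho_i}(Uz)_{ir}(Uz')_{ir},$$
and let $\|z\|=B(z,z)^{1/2}$. Then $V$ is a strictly concave function of $Ux$, with Hessian $-B$. For $z\in Z$ and $q\in\Delta$, put
$$\xi_z(x)=\sum_i\lambda_i^{-1}\sum_{\alpha\in\mathcal A_i}z_\alpha\log x_\alpha,\qquad H_q(x)=\sum_i\lambda_i^{-1}\sum_{\alpha\in\mathcal A_i}q_\alpha\log\frac{q_\alpha}{x_\alpha}.$$
Finally, set $\kappa=\frac12\sum_i\ell_i\rho_i\sum_r\sigma_r^2$ and $a=m/\max_r\sigma_r^2$.

**Lemma 2.2.** *If $z\in Z$ and $q\in\Delta^*$ are supported in $\operatorname{supp}X_0$, then*
$$d\xi_z(X)=\langle Pz,-\phi(Y)\,dt+\sigma\,dW\rangle-\varepsilon\langle\nabla V(X),z\rangle\,dt,\tag{2.3}$$
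$$dH_q(X)=\big[-\Lambda(X)+\varepsilon V(q)+\tfrac\varepsilon2\|X-q\|^2\big]dt+dM.\tag{2.4}$$
*Here $V(q)+\frac12\|X-q\|^2\le\kappa$. The martingale $M=\int\langle Y-y^*,\sigma\,dW\rangle$ does not depend on $q$, and $d[M]\le a^{-1}\Lambda(X)\,dt$.*

*Proof.* Itô's formula gives
$$\lambda_i^{-1}d\log X_\alpha=\langle P_\alpha-p_i,-\phi(Y)\,dt+\sigma\,dW\rangle-\frac{\lambda_i}2\sum_r\sigma_r^2(P_{r\alpha}-p_{ir})^2dt.$$
Since $P_{r\alpha}\in\{0,1\}$, we have $(P_{r\alpha}-p_{ir})^2=P_{r\alpha}(1-2p_{ir})+p_{ir}^2\le1$. Summing against $z$ gives (2.3). Summing against $-q$ gives (2.4) and the bound by $\kappa$. The bound on $[M]$ follows from (2.1). ∎

*Remark (Previous Work).* Relative entropy was used in this way by Imhof (2005) and in [MM]. The term $\varepsilon\nabla V$ is the network version of the payoff correction of Mertikopoulos and Viossat (2016); see also Hofbauer and Imhof (2009).

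For $\theta\in\mathbb R^{\mathcal E}$, let $x*\theta$ be the flow whose coordinates are proportional, user by user, to $x_\alpha e^{\lambda_i\langle\theta,P_\alpha\rangle}$. Thus $\xi_z(x*\theta)=\xi_z(x)+\langle\theta,Pz\rangle$.

### 2.3. Entropy and the Wardrop Set

Let
$$\mathcal H(x)=\min_{q\in\Delta^*}H_q(x)\in[0,\infty].$$
When $\mathcal H(x)$ is finite, strict convexity gives a unique minimiser $\Pi(x)$. This is an information projection in the sense of Csiszár (1975). The following properties are proved in Appendix A.

**Lemma 2.3.**

1. *$\mathcal H:\Delta\to[0,\infty]$ is continuous, and $\Pi$ is continuous on $\{\mathcal H<\infty\}$.*
2. *We have $\operatorname{dist}(x,\Delta^*)^2\le C\Lambda(x)$. If $\Lambda(x)\le c$, then $\varepsilon\mathcal H(x)\le C\Lambda(x)^{1/2}$.*
3. *If $\mathcal H(x)<\infty$, then $|x-\Pi(x)|^2\le C\varepsilon\mathcal H(x)$ and $|x-\Pi(x)|\le C\Lambda(x)^{1/4}$.*
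4. *Let $v=\Pi(x)$ and $S=\operatorname{supp}v$. Then $S\subseteq\operatorname{supp}x$, and every Wardrop flow supported in $\operatorname{supp}x$ is supported in $S$. Moreover, $\xi_z(x)=\xi_z(v)$ for all $z\in Z_S\cap\ker P$.*

## 3. Concentration around the Wardrop Set

In a reducible network, a single entropy $H_q$ need not stay bounded, because the users may drift away from $q$ along $\Delta^*$. However, all these entropies have the same martingale part, so we can work with their minimum.

**Theorem 3.1.** *Let $X_0=x$ be an interior flow of an arbitrary congestion model. For every $\varepsilon>0$,*
$$\mathbf E_x\Big[\frac1t\int_0^t\Lambda(X_s)\,ds\Big]\le\varepsilon\kappa+\frac{\mathcal H(x)}t,\qquad\limsup_{t\to\infty}\frac1t\int_0^t\Lambda(X_s)\,ds\le\varepsilon\kappa\quad\text{a.s.}\tag{3.1}$$
*Under slow learning, we also have*
$$\mathbf E_x\,e^{a\mathcal H(X_t)}\le e^{a\mathcal H(x)-a\varepsilon\kappa t}+2e^{C/\sqrt\varepsilon},\tag{3.2}$$
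*and hence, for every $\delta>0$,*
$$\limsup_{t\to\infty}\mathbf P_x\{\operatorname{dist}(X_t,\Delta^*)>\delta\}\le2\exp\Big(\frac C{\sqrt\varepsilon}-\frac{c\delta^2}\varepsilon\Big).\tag{3.3}$$

*Proof.* The increments of $H_q(X)$ are linear in $q$, so (2.4) holds for all $q$ outside a single null set. Apply it on $[s,t]$ with $q=\Pi(X_s)$:
$$\mathcal H(X_t)\le\mathcal H(X_s)+\int_s^t\big(\varepsilon\kappa-\Lambda(X_u)\big)du+M_t-M_s.\tag{3.4}$$
Since $\mathcal H\ge0$, $\mathbf EM_t=0$ and $M_t/t\to0$ almost surely, this gives (3.1).

By (3.4), the continuous process $\mathcal H(X)-M-\int(\varepsilon\kappa-\Lambda)$ is nonincreasing. So $\mathcal H(X)$ is a semimartingale, and Itô's formula yields
$$de^{a\mathcal H}\le ae^{a\mathcal H}\big[(\varepsilon\kappa-\tfrac12\Lambda)\,dt+dM\big].\tag{3.5}$$
Where $\Lambda\le4\varepsilon\kappa$, Lemma 2.3(2) gives $a\mathcal H\le C/\sqrt\varepsilon$. The drift in (3.5) is therefore everywhere at most $-a\varepsilon\kappa(e^{a\mathcal H}-2e^{C/\sqrt\varepsilon})$. It follows that $e^{a\varepsilon\kappa t}(e^{a\mathcal H(X_t)}-2e^{C/\sqrt\varepsilon})$ is a local supermartingale, bounded below on bounded time intervals. This proves (3.2). Markov's inequality and Lemma 2.3(3) then give (3.3). ∎

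## 4. Equilibrium Selection

We now ask where along $\Delta^*$ the users end up. Fix an interior initial flow $x$, and set $h=\max_{q\in\Delta^*}H_q(x)$.

Redundancy within one user's paths gives conservation laws. By (2.3), the process stays in the *leaf*
$$\mathcal L_x=\{x'\in\operatorname{Int}\Delta:\ \xi_z(x')=\xi_z(x)\text{ for all }z\in Z\cap\ker U\}.$$
For $x'\in\mathcal L_x$, the difference $H_q(x')-H_q(x)$ is an affine function of $Uq$.

Shared redundancy is governed by $V$. Call $v\in\Delta^*$ *critical* if $\langle\nabla V(v),q-v\rangle\ge0$ for all $q\in\Delta^*$. In that case, $Uv$ is the unique maximiser of $V$ over the face of $U\Delta^*$ which contains it in its relative interior. So critical flows have only finitely many individual load profiles.

For each such profile, take the flow $v$ that realises it and minimises $H_v(x)$. These flows form a finite set $\mathcal C_x\subseteq\Delta^*$. Since $t\log t$ has slope $-\infty$ at $0$, the support of $v\in\mathcal C_x$ contains that of every flow with the same individual loads.

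### 4.1. Time Averages

Write $\bar X_t=t^{-1}\int_0^tX_s\,ds$ and $\Pi_t=\Pi(X_t)$. As $\nabla V$ is affine, (2.3) gives, for all $q,q'\in\Delta^*$,
$$H_q(X_t)-H_{q'}(X_t)=H_q(x)-H_{q'}(x)+\varepsilon t\,\langle\nabla V(\bar X_t),q-q'\rangle.\tag{4.1}$$
By the minimality of $\Pi_t$, it follows that
$$\langle\nabla V(\bar X_t),\Pi_t-q\rangle\le\frac h{\varepsilon t}\qquad\text{for all }q\in\Delta^*.\tag{4.2}$$
Thus $\Pi_t$ is almost a best reply to $\bar X_t$ in a game on $\Delta^*$ with potential $V$. The link between time averages and best replies is due to Hofbauer, Sorin and Viossat (2009), and to Bravo and Mertikopoulos (2017) in the presence of noise.

**Proposition 4.1.** *Let $\delta>0$. If $\varepsilon$ is small enough, independently of $x$, then almost surely there is a $v\in\mathcal C_x$ with $\limsup_t\|\bar X_t-v\|\le\delta$.*

*Proof.* Let $g(w)=\max_{q\in\Delta^*}\langle\nabla V(w),w-q\rangle$. This function is continuous on $\Delta$ and positive at every noncritical point of $\Delta^*$.

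The path $w(s)=\bar X_{e^s}$ has bounded velocity $X_{e^s}-w(s)$. By (4.2) and Lemma 2.3(3),
$$\frac d{ds}V(w)\le-g(w)+C\Lambda(X_{e^s})^{1/4}+he^{-s}/\varepsilon.$$
Now use (3.1) and Jensen's inequality. Almost surely, $\operatorname{dist}(w(s),\Delta^*)\le C\sqrt\varepsilon$ for all large $s$, and for all large $s_1\le s_2$,
$$V(w(s_2))-V(w(s_1))\le C\varepsilon^{1/4}-\int_{s_1}^{s_2}\big(g(w)-C\varepsilon^{1/4}\big)ds.\tag{4.3}$$

Let $\mathcal B_\delta(v)=\{w:\|w-v\|\le\delta\}$, and let $\mathcal B_\delta$ be the union of these sets over $v\in\mathcal C_x$. They do not depend on $x$, and we may assume that they are disjoint. Fix $\delta'<\delta/2$. By compactness, for small $\varepsilon$ the integrand in (4.3) has a positive lower bound outside $\mathcal B_{\delta'}$. Outside $\mathcal B_{\delta/2}$, it is at least some $g_\delta>0$ that does not depend on $\delta'$ or $\varepsilon$. In particular, $w$ keeps returning to $\mathcal B_{\delta'}$.

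Consider a late excursion from $\mathcal B_{\delta'}$ which starts in $\mathcal B_{\delta'}(v)$, leaves $\mathcal B_\delta(v)$, and ends in $\mathcal B_{\delta'}(v')$. It spends time at least $c\delta$ outside $\mathcal B_{\delta/2}$, so
$$V(v')-V(v)\le C\delta'+C\varepsilon^{1/4}-c\delta g_\delta.$$
This is negative if we choose first $\delta'$ and then $\varepsilon$ small. Every other excursion returns to the ball where it started. As $\mathcal C_x$ is finite, $w$ eventually stays in a single $\mathcal B_\delta(v)$. ∎

### 4.2. Convergence of the Projection

Proposition 4.1 is only approximate. For the projection, we can remove the error altogether at a fixed learning rate.

**Theorem 4.2.** *Consider an arbitrary congestion model under slow learning, with $X_0=x$ interior. There is a random variable $\Pi_\infty\in\mathcal C_x$ such that, almost surely, $\Pi(X_{t_k})\to\Pi_\infty$ for every sequence $t_k\to\infty$ along which $\mathcal H(X_{t_k})$ is bounded. In particular, $\Pi(X_t)\to\Pi_\infty$ in probability.*

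The proof shows that any deviation of the projection from $v$ has a chance of starting an escape which the time average would detect.

*Proof.* Let $\delta$ be a small constant, to be fixed below. By Proposition 4.1, the events
$$E_v=\{\limsup\nolimits_t\|\bar X_t-v\|\le\delta\},\qquad v\in\mathcal C_x,$$
form a partition up to a null set. Put $\Pi_\infty=v$ on $E_v$. Now fix $v$, and define two nonnegative functions on $\mathcal L_x$:
$$\gamma(x')=\langle\nabla V(v),\Pi(x')-v\rangle,\qquad\Xi(x')=H_v(x')-\mathcal H(x').$$

**Step 1: behaviour on $E_v$.** We claim that, on $E_v$,
$$\gamma(X_t)\to0\qquad\text{and}\qquad\limsup\nolimits_t\,\Xi(X_t)/t\le C\delta\varepsilon.\tag{4.4}$$
The second assertion follows from (4.1) and the criticality of $v$.

For the first, note that each vertex $q$ of $\Delta^*$ has $\langle\nabla V(v),q-v\rangle$ either equal to $0$ or at least $c$. Write $\Pi_t=(1-\tau)q'+\tau q''$, where $q'$ and $q''$ are convex combinations of vertices of the first and second kind respectively. (If there is no vertex of the second kind, then $\gamma\equiv0$.) Taking $q=q'$ in (4.2) gives $\tau(c-C\delta)\le h/(\varepsilon t)$ for large $t$. So $\tau\to0$ if $\delta$ is small, and the claim follows.

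**Step 2: $\Xi$ controls the distance from $v$.** We show that there is a constant $c_0>0$ such that, on $\mathcal L_x$,
$$\Xi>2h\ \Longrightarrow\ \|\Pi-v\|\ge c_0.\tag{4.5}$$
We also show that for each $b>0$ there is a $d_b>0$, which may depend on $x$ and $\varepsilon$, such that
$$\Xi\ge b\ \Longrightarrow\ \|\Pi-v\|\ge d_b.\tag{4.6}$$

Near each of the finitely many points $Uv$, the polytope $U\Delta^*$ coincides with a cone. So we can choose $c_0$ such that, whenever $\|\Pi-v\|=2c_0\tau$ with $\tau\le\frac12$, we have $U\Pi=(1-\tau)Uv+\tau Uq$ for some $q\in\Delta^*$.

Write $H_{q'}(x')=H_{q'}(x)+\psi(Uq')$ for $q'\in\Delta^*$, with $\psi$ affine. The minimality of $\Pi=\Pi(x')$ gives $\psi(U\Pi)-\psi(Uq)\le h$. Hence
$$\Xi(x')=H_v(x)-H_\Pi(x)+\frac\tau{1-\tau}\big[\psi(U\Pi)-\psi(Uq)\big]\le H_v(x)-H_\Pi(x)+2\tau h.$$
The right side is at most $2h$, which proves (4.5). Its upper limit as $\tau\to0$ is nonpositive, because $v$ minimises the continuous function $q'\mapsto H_{q'}(x)$ among flows with loads $Uv$. This proves (4.6).

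Set $\eta_0=c_0^2/4$, and fix $\delta$ so small that $C\delta<\eta_0$ in (4.4). For $0<\eta\le\eta_0$, define the set of paths
$$\Gamma_\eta=\{\gamma(X_t)>\eta\text{ for some }t\ge0\}\cup\{\liminf\nolimits_t\Xi(X_t)/t\ge\varepsilon\eta_0\}.$$

**Step 3: escape has positive probability.** We claim that, for all $b>0$ and $n\ge1$, there is an $\eta$ such that
$$\inf\{\mathbf P_{x'}(\Gamma_\eta):\ x'\in\mathcal L_x,\ \Xi(x')\ge2b,\ \mathcal H(x')\le n\}>0.\tag{4.7}$$

Consider the dynamics with $\phi$ replaced by $K\phi$, where $K\ge1$. The objects $\Delta^*,\mathcal H,\Pi$, the leaf and the identity (4.1) are unchanged. In (3.4), $\Lambda$ is replaced by $K\Lambda$.

By (4.1), $\Xi(X_t)=\max_q[H_v-H_q](X_t)$ is a maximum of $C^1$ functions of $t$, with unique maximiser $\Pi_t$. Therefore, for every $\eta>0$,
$$\frac d{dt}\Xi(X_t)=\varepsilon\langle\nabla V(X_t),v-\Pi_t\rangle=\varepsilon\big[B(X_t-v,\Pi_t-v)-\gamma\big]\ge\varepsilon\big[\|\Pi_t-v\|^2-\gamma-\eta-C\eta^{-3}\Lambda\big].$$
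The last step uses Lemma 2.3(3) and Young's inequality.

Apply the maximal inequality to the supermartingale $\exp(aM-\frac{a^2}2[M])$. With probability at least $\frac12$, we have $M_t\le a^{-1}+\frac12\int_0^t\Lambda$ for all $t$. On this event, if $\mathcal H(X_0)\le n$, then (3.4) gives
$$\int_0^t\Lambda(X_s)\,ds\le\frac CK(n+1+\varepsilon t).\tag{4.8}$$
On the same event, for as long as $\|\Pi_t-v\|^2\ge4\eta$ and $\gamma\le\eta$, we obtain
$$\Xi(X_t)\ge\Xi(X_0)+2\varepsilon\eta t-\frac{C\varepsilon}{K\eta^3}(n+1+\varepsilon t).\tag{4.9}$$

First take $K=n=1$ and $\eta=\eta_0$, and start in the set $G=\{\Xi\ge2h+2,\ \mathcal H\le1\}$. Under slow learning, the right side of (4.9) is at least $2h+1+\varepsilon\eta_0t$. By (4.5) and continuity, (4.9) then persists until $\gamma$ exceeds $\eta_0$. Hence $\mathbf P_{x'}(\Gamma_{\eta_0})\ge\frac12$ for $x'\in G$.

Next take $x'$ as in (4.7). Let $\eta=\min(\eta_0,d_b^2/4)$ and $t_1=(h+1)/(\varepsilon\eta)$. Choose $K$ so large that:

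- the last term of (4.9) is less than $b$ in absolute value on $[0,t_1+1]$;
- (4.8) and Lemma 2.3(2) force $\mathcal H\le1$ at some time in $[t_1,t_1+1]$.

By (4.6) and (4.9), with probability at least $\frac12$ the modified process either has $\gamma>\eta$ or hits $G$ by time $t_1+1$.

On $[0,t_1+1]$, the modified law arises from the original one by giving $W$ the bounded drift $(1-K)\sigma^{-1}\phi(Y)$. The second moment of the Girsanov density is bounded uniformly in $x'$. By Cauchy–Schwarz, the same event has probability bounded away from zero under the original law. Since $\Gamma_{\eta_0}\subseteq\Gamma_\eta$, the strong Markov property at the hitting time of $G$ proves (4.7).

**Step 4: conclusion.** Fix $b,n$ and the corresponding $\eta$, and let $\beta>0$ be a lower bound in (4.7). Let $F_j$ be the event that the shifted path $X_{j+\cdot}$ is not in $\Gamma_\eta$. On $F_j$, no later shift is in $\Gamma_\eta$ either. By (4.4), $E_v\subseteq\bigcup_jF_j$.

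Let $\tau_k$ be the first time $t\ge k$ at which $\Xi\ge2b$ and $\mathcal H\le n$. For $k\ge j$, we have $\mathbf P(F_j\mid\mathcal F_{\tau_k})\le1-\beta$ on $\{\tau_k<\infty\}$. By Lévy's zero–one law, these conditional probabilities tend to $1$ on $F_j$. So, almost surely on $E_v$, some $\tau_k$ is infinite.

Taking countably many $b$ and $n$, we see that on $E_v$ the function $\Xi$ tends to $0$ along times where $\mathcal H$ is bounded. Strong convexity of $q\mapsto H_q$ gives $|\Pi-v|^2\le C\varepsilon\,\Xi$, which proves the first assertion. The second follows because $\mathcal H(X_t)$ is tight by (3.2). ∎

### 4.3. Extreme Points and Transience

To describe the long-run states, fix $v\in\mathcal C_x$ and let $\nu_t=\mathbf P_x\{X_t\in\cdot\,,\ \Pi_\infty=v\}$.

**Lemma 4.3.** *Under slow learning, every sequence $t_k\to\infty$ has a subsequence along which $\nu_{t_k+s}$ converges weakly to a measure $\mu_s$, for every $s\in\mathbb R$. These limits satisfy*
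$$\mu_{s+t}=\mu_sT_t\quad(t\ge0),\qquad\sup\nolimits_s\int e^{a\mathcal H}d\mu_s<\infty.$$
*From $\mu_s$-almost every initial flow, the solution of (2.2) almost surely stays in $\Pi^{-1}(v)$ forever.*

*Proof.* Since $\mathbf P(E_v\mid\mathcal F_t)\to1_{E_v}$ in $L^1$, the Markov property shows that $\nu_{t+s}-\nu_tT_s\to0$ in total variation as $t\to\infty$, for each $s\ge0$. Extract limits for the negative integers $s$ by a diagonal argument. The Feller property then gives all the other limits, together with the relation between them.

The moment bound follows from (3.2). By Theorem 4.2, $\mu_s$ does not charge the open sets $\{\mathcal H<n,\ |\Pi-v|>b\}$, so it is carried by $\Pi^{-1}(v)$. This gives the last claim at rational times, and continuity gives it at all times. ∎

The set $\mathcal C_x$ includes the maximiser of $V$ and its saddle points. For generic learning rates, only extreme points can be selected.

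**Theorem 4.4.** *Suppose that $\ell$ lies outside a certain finite union of hyperplanes, determined by the network and $\sigma$. Then, under slow learning and from every interior flow, $U\Pi_\infty$ is almost surely a vertex of $U\Delta^*$.*

*Proof.* Suppose that $\mathbf P_x\{\Pi_\infty=v\}>0$ and that $Uv$ is the midpoint of two distinct points $Uq,Uq'$, with $q,q'\in\Delta^*$. Then $q$ and $q'$ are supported in $S=\operatorname{supp}v$, so $Z_S\cap\ker P$ contains a vector $z$ with $Uz\ne0$. We may fix one such $z$ in advance for each possible $S$.

By Lemma 4.3, some solution $X'$ with a deterministic initial flow $x'$ stays in $\Pi^{-1}(v)$. By Lemma 2.3(4), $\xi_z(X')$ is constant. So (2.3) gives $\langle\nabla V(X'_t),z\rangle=0$ for all $t$.

Equation (2.3) also gives $\xi_{z'}(X'_t)=\xi_{z'}(x')+\langle Pz',\sigma W_t\rangle+O(t)$ for every $z'\in Z$ supported in $\operatorname{supp}x'$. Since $\sigma W_t$ has full support, the process reaches every neighbourhood of every $x'*\theta$ with positive probability. Therefore
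$$\langle\nabla V(x'*\theta),z\rangle=0\qquad\text{for all }\theta\in\mathbb R^{\mathcal E}.$$

Pick a user $j$ with $(Uz)_j\ne0$, and let $\theta^0_r=\sigma_r^2(Uz)_{jr}$. Perturb $\theta^0$ slightly to a vector $\theta$ for which each user's paths have distinct values $\langle\theta,P_\alpha\rangle$. As $t\to+\infty$ and $t\to-\infty$, the flows $x'*t\theta$ tend to pure profiles $(\alpha_i)$ and $(\beta_i)$. Subtracting the two limiting identities gives
$$\sum_i\ell_i\sum_r\sigma_r^2(Uz)_{ir}(P_{r\alpha_i}-P_{r\beta_i})=0.$$
The coefficient of $\ell_j$ is the maximum minus the minimum of $\langle\theta^0,P_\alpha\rangle$ over $\mathcal A_j\cap\operatorname{supp}x'$. It is positive, because $\sum_{\alpha\in\mathcal A_j}z_\alpha=0$ while $\sum_{\alpha\in\mathcal A_j}z_\alpha\langle\theta^0,P_\alpha\rangle>0$. Thus $\ell$ satisfies one of finitely many nontrivial linear equations. ∎

**Corollary 4.5.** *Suppose that an interior equilibrium exists, that learning is slow, and that $X_0=x$ is interior.*

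1. *If the network is reducible, some nonempty open set of interior flows is almost surely never visited after a finite time. So $X$ is not recurrent.*
2. *Unless $\Pi(x)$ maximises $V$ over $\Delta^*$, the process tends to the boundary of $\Delta$ with positive probability. In that case, $T_t(x,\cdot)$ does not converge in total variation.*
3. *If there is shared redundancy and $\ell$ is as in Theorem 4.4, the process tends to the boundary almost surely.*

*Proof.* By Theorem 4.2, every interior accumulation point $x'$ of the trajectory has $\Pi(x')=\Pi_\infty$. For (1), take a small neighbourhood of an interior Wardrop flow outside the finite set $\mathcal C_x$.

By Lemma 2.3(4), $\Pi$ maps interior flows to interior flows. Hence $X$ tends to the boundary whenever $\Pi_\infty$ is not interior. With shared redundancy, the loads of an interior flow are never a vertex of $U\Delta^*$, which gives (3).

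For (2), an interior $v\in\mathcal C_x$ maximises $V$ over $\Delta^*$. So there is at most one such $v$, and it has $\gamma\equiv0$. If $\Pi(x)\ne v$, then $\Xi(x)>0$, and (4.4) and (4.7) give $\mathbf P_x(E_v)<1$. Finally, a limit in total variation would be carried by the interior, which is impossible when positive mass tends to the boundary. ∎

*Remark (Two Users).* Let two users of unit rate reach a common pair of parallel links, and let the equilibrium load on the first link lie in $(0,1)$. The exceptional hyperplane is $\ell_1=\ell_2$. Off it, one user eventually abandons the first link, although both links have the same equilibrium delay. On it, users who start alike stay alike, so the exception in Theorem 4.4 is necessary.

*Remark (Previous Work).* Cauvin, Legacci and Mertikopoulos (2025) found a drift toward pure strategies in noisy learning in finite games. A noise-induced drift along a set of minimisers is also known for stochastic gradient descent (Li, Wang and Arora, 2021; Pillaud-Vivien, Reygner and Flammarion, 2022). Those works concern other dynamics. Here the induced potential is concave, and the selected equilibrium may be random.

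## 5. Invariant Measures

By Corollary 4.5, the conjecture of [MM] can hold in general only in the sense of weak convergence on the closed polytope $\Delta$. We now prove this form.

Let $\mathcal A^*$ be the set of paths that have minimum delay for their user at the load $y^*$. For $q\in\Delta^*$, let $S(q)\subseteq\mathcal A^*$ be the union of the supports of all flows with the same individual loads as $q$. Write $L(S)=PZ_S$. We call the model *nondegenerate* if
$$L(S(q))=L(\mathcal A^*)\qquad\text{for all }q\in\Delta^*.$$
In words, the paths in use can produce every load variation that the shortest paths can. This holds if the equilibrium is strict, or if there is an interior equilibrium and no shared redundancy. It is also generic in every network.

**Proposition 5.1.** *For any network and any $\phi$, the model with delays $\phi_r+b_r$ is nondegenerate for all $b$ outside a closed Lebesgue null subset of $\mathbb R^{\mathcal E}$.*

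*Proof.* Suppose that the condition fails at $q$, and put $S=\operatorname{supp}q$ and $S'=\mathcal A^*$. Then $\dim L(S)<\dim L(S')$ and $\phi(Pq)+b\in L(S')^\perp$. So $b$ lies in the image of the Lipschitz map $(y,n)\mapsto n-\phi(y)$, where $y$ ranges over the loads of flows supported in $S$ and $n\in L(S')^\perp$. The domain has dimension less than $|\mathcal E|$, so the image is null. It is closed because $y$ ranges over a compact set. There are finitely many pairs $S,S'$. ∎

**Theorem 5.2.** *Suppose that the model is nondegenerate or that the network has no shared redundancy. Under slow learning, for every interior $x$, the transition probabilities $T_t(x,\cdot)$ converge weakly to an invariant probability measure $\pi_x$. It satisfies*
$$\int\Lambda\,d\pi_x\le\varepsilon\kappa,\qquad\pi_x\{\operatorname{dist}(\cdot,\Delta^*)>\delta\}\le2\exp\Big(\frac C{\sqrt\varepsilon}-\frac{c\delta^2}\varepsilon\Big).$$
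*In the nondegenerate case, $\pi_x=\sum_{v\in\mathcal C_x}\mathbf P_x\{\Pi_\infty=v\}\,\pi^v$. Each $\pi^v$ with positive weight is an invariant probability measure carried by $\{v*\theta:\theta\in\mathbb R^{\mathcal E}\}$, and*
$$\int\Lambda\,d\pi^v=\varepsilon V(v)+O(\varepsilon^{3/2}).\tag{5.1}$$

A weak limit is invariant by the Feller property, and it satisfies the two bounds by Theorem 3.1. The remaining assertions are proved in the next two subsections. Note that (5.1) shows the order $\varepsilon$ to be exact whenever $v$ is not pure.

### 5.1. Nondegenerate Models

*Proof of Theorem 5.2 for nondegenerate models.* Let $\alpha\notin\mathcal A^*$ and $\beta\in\mathcal A^*$ belong to the same user, and let $z=e_\alpha-e_\beta$. By (2.3) and (3.1),
$$\limsup\nolimits_t\,\xi_z(X_t)/t\le-\langle Pz,\phi(y^*)\rangle+C\sqrt\varepsilon<0.$$
So $X_\alpha(t)\to0$ almost surely.

Fix $v$ with $\mathbf P_x\{\Pi_\infty=v\}>0$, and let $(\mu_s)$ be as in Lemma 4.3. Each $\mu_s$ is carried by flows $x'$ with $\Pi(x')=v$ and $\operatorname{supp}x'\subseteq\mathcal A^*$. We show that such a flow has support $S=\operatorname{supp}v=S(v)$.

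Suppose instead that $\alpha\in\operatorname{supp}x'\setminus S$, and take $\beta\in S$ belonging to the same user. Nondegeneracy gives $z'\in Z_S$ with $Pz'=P_\alpha-P_\beta$. For small $t>0$, the flow $v+t(e_\alpha-e_\beta-z')$ is then a Wardrop flow which contradicts Lemma 2.3(4).

By the same lemma, the functional $z\mapsto\xi_z(x')-\xi_z(v)$ on $Z_S$ vanishes on $\ker P$. Hence $x'=v*\theta$ for a unique $\theta\in L:=L(S)$, and we regard the $\mu_s$ as measures on $L$. They are tight, because $\mathcal H=H_v$ on $\Pi^{-1}(v)$ and $H_v(v*\theta)\to\infty$ as $|\theta|\to\infty$ in $L$.

Let $J:L\to Z_S$ be a linear right inverse of $P$. By (2.3), a solution which stays of the form $v*\theta_t$ satisfies
$$d\langle\theta,u\rangle=\big\langle u,-\phi(P(v*\theta))\,dt+\sigma\,dW\big\rangle-\varepsilon\langle\nabla V(v*\theta),Ju\rangle\,dt,\qquad u\in L.\tag{5.2}$$
This equation on $L$ has bounded Lipschitz drift and constant nondegenerate noise. Its semigroup $R_t$ therefore has a continuous positive density. (If $L=\{0\}$, what follows is trivial.) By Lemma 4.3, $\mu_{s+t}=\mu_sR_t$, so tightness and Krylov–Bogolyubov averaging give an invariant probability measure $\pi^v$.

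Doob's theorem states that mutually equivalent transition probabilities with an invariant probability measure converge to it in total variation, from every point (see Kulik and Scheutzow, 2015). In particular, $\pi^v$ is unique. The distance $\|R_t(\theta,\cdot)-\pi^v\|_{\rm TV}$ is nonincreasing in $t$, and it is continuous in $\theta$ by Scheffé's lemma. By Dini's theorem, it tends to zero uniformly on compact sets. Tightness now yields
$$\mu_0=\lim_{t\to\infty}\mu_{-t}R_t=\mathbf P_x\{\Pi_\infty=v\}\,\pi^v.$$
The limit does not depend on the subsequence, so $\nu_t$ converges. Summing over $v$ proves the convergence of $T_t(x,\cdot)$. Since all the $\mu_s$ coincide, $\pi^v$ is also invariant for (2.2).

Finally, $H_v$ is $\pi^v$-integrable. Taking expectations in (2.4) at stationarity gives
$$\int\Lambda\,d\pi^v=\varepsilon V(v)+\frac\varepsilon2\int\|x'-v\|^2d\pi^v\le\varepsilon\kappa.$$
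On $\Pi^{-1}(v)$ we have $\|x'-v\|^2\le C\Lambda(x')^{1/2}$, so (5.1) follows from Jensen's inequality. ∎

### 5.2. Networks without Shared Redundancy

In a degenerate model, some paths may be on the threshold of extinction. We avoid deciding which of them survive by comparing two trajectories.

Assume that there is no shared redundancy. Let $X,X'$ start at points $x,x'$ of the same leaf and be driven by the same Wiener process. Then the identity
$$\langle D_t,Pz\rangle=\xi_z(X_t)-\xi_z(X'_t),\qquad z\in Z,$$
defines a vector $D_t\in PZ$.

**Proposition 5.3.** *Under slow learning,*
$$\mathbf E\int_0^\infty|X_t-X'_t|\,dt\le C\big(|D_0|+e^{a\mathcal H(x)}+e^{a\mathcal H(x')}\big).$$

*Proof.* Let $A$ be the compression of $\operatorname{diag}(\phi'_r(y_r^*))$ to $PZ$, which is symmetric and positive definite. Fix $\delta>0$, and let $\chi,\chi'$ be the indicators that $X,X'$ are farther than $\delta$ from $\Delta^*$. The noise cancels in (2.3), so
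$$\dot D=-A(Y-Y')+f,\qquad|f|\le C\big(\varepsilon+\omega(\delta)+\chi+\chi'\big)|X-X'|.\tag{5.3}$$
Here $\omega(\delta)\to0$ as $\delta\to0$, by the continuity of $\phi'$.

For two paths $\alpha,\beta$ of user $i$, let $w_{\alpha\beta}=(X_\alpha X'_\beta-X'_\alpha X_\beta)/\rho_i$. It has the same sign as $\langle D,P_\alpha-P_\beta\rangle$, and vanishes when this does. Moreover,
$$X_\alpha-X'_\alpha=\sum_\beta w_{\alpha\beta},\qquad Y-Y'=\sum_{\{\alpha,\beta\}}w_{\alpha\beta}(P_\alpha-P_\beta).$$

Let $N$ be the norm that Lemma B.1 associates with the vectors $A^{1/2}(P_\alpha-P_\beta)$. For almost every $t$ and every subgradient $p$ of $N$ at $A^{-1/2}D_t$,
$$\frac d{dt}N(A^{-1/2}D)=\langle p,A^{-1/2}\dot D\rangle\le-c\sum|w_{\alpha\beta}|+C|f|.$$
Consequently,
$$\int_0^t|X-X'|\,ds\le C|D_0|+C\int_0^t|f|\,ds.\tag{5.4}$$

It remains to control the terms with $\chi$ and $\chi'$. We may assume $x\ne x'$. Then $X\ne X'$ at all times, because $|\dot D|\le C|D|$. The coefficients of (2.2) are $C\varepsilon$-Lipschitz, so Itô's formula and (3.5) bound the drift of the nonnegative process $|X-X'|e^{a\mathcal H(X)}$ by
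$$|X-X'|\,e^{a\mathcal H(X)}\big(C\varepsilon-\tfrac a2\Lambda(X)\big)\le|X-X'|\big(C\varepsilon e^{C/\sqrt\varepsilon}-c\delta^2e^{c\delta^2/\varepsilon}\chi\big).$$
The inequality uses Lemma 2.3, and holds once $\varepsilon$ is small compared with $\delta^2$. Put $I_t=\mathbf E\int_0^t|X-X'|\,ds$. After localisation, we obtain
$$\mathbf E\int_0^t\chi\,|X-X'|\,ds\le o(1)\,I_t+C\delta^{-2}e^{a\mathcal H(x)},$$
where $o(1)\to0$ as $\varepsilon\to0$ with $\delta$ fixed, uniformly in $t,x,x'$. The same holds for $\chi'$ and $x'$.

Insert these bounds into (5.3) and (5.4). Choose first $\delta$ and then $\varepsilon_0$ so that the coefficient of $I_t$ on the right is at most $\frac12$, and let $t\to\infty$. ∎

*Proof of Theorem 5.2 without shared redundancy.* Let $F$ be Lipschitz on $\Delta$, and put $u(t)=T_tF(x)$. Apply Proposition 5.3 with $x'$ drawn independently from $T_s(x,\cdot)$. The bound has finite mean by (2.3) and (3.2), so
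$$\int_0^\infty|u(t+s)-u(t)|\,dt<\infty.$$
Hence $s^{-1}\int_t^{t+s}u$ has an integrable derivative in $t$ and converges as $t\to\infty$, for every $s>0$. Since (2.2) has bounded coefficients, $u$ is uniformly continuous. It is thus the uniform limit of these averages as $s\to0$, and so it converges too. ∎

We can now settle the conjecture for the mode of convergence that appears in the theorem of [MM].

**Corollary 5.4.** *Suppose that an interior equilibrium exists and that learning is slow. Then $T_t(x,\cdot)$ converges in total variation for every interior $x$ if and only if the network has no shared redundancy.*

*Proof.* With shared redundancy, some interior Wardrop flow does not maximise $V$, and Corollary 4.5(2) applies to it.

Without shared redundancy, the model is nondegenerate and $\mathcal C_x=\{v\}$, where $v=\Pi(x)$ is interior. The leaf $\mathcal L_x$ equals $\{v*\theta:\theta\in PZ\}$. So the process itself is described by (5.2), to which Doob's theorem applies. ∎

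## 6. Discussion

**The Remaining Case.** We have not proved weak convergence for degenerate models with shared redundancy. Theorems 3.1, 4.2 and 4.4 do apply to them. By Lemma 4.3, every limit point of $T_t(x,\cdot)$ is carried by the finitely many fibres $\Pi^{-1}(v)$, and all limit points give a given fibre the same mass $\mathbf P_x\{\Pi_\infty=v\}$. What is missing is convergence within a fibre.

**The Learning Condition.** The bounds (3.1) hold at all learning rates, but the other long-run results require $\varepsilon<\varepsilon_0$. Some restriction is to be expected, since strong noise can stabilise states that are not equilibria (Mertikopoulos and Viossat, 2016). Unlike the threshold in [MM], ours is not explicit, and it depends on the ratios of the learning rates. We have also taken the noise intensities to be constant, which is what makes (4.1) exact.

## Appendix A. Properties of the Entropic Projection

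*Proof of Lemma 2.3.* (1) The function $H_q(x)$ is jointly lower semicontinuous. For fixed $q$, it is continuous in $x$ with values in $[0,\infty]$. So its minimum over the compact set $\Delta^*$ is both lower and upper semicontinuous. Continuity of $\Pi$ follows from the uniqueness of the minimiser.

(2) We prove a multiplicative error bound of Hoffman type: for every $x\in\Delta$, there is a $q\in\Delta^*$ with
$$x\ge(1-\tau)q,\qquad\tau=C|Px-y^*|.\tag{A.1}$$
By taking convex combinations, we may assume that $x$ is a vertex of the polytope $\{x'\in\Delta:Px'=Px\}$. Then $P$ is injective on the face $F$ of $\Delta$ which has $x$ in its relative interior.

If $F$ misses $\Delta^*$, then $|Px-y^*|$ is bounded below on $F$, and (A.1) is trivial for large $C$. Otherwise $F\cap\Delta^*$ is a single point $q_F$, and $|x-q_F|\le C|Px-y^*|$. There are finitely many points $q_F$, so their positive coordinates are bounded below. This gives (A.1).

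From (A.1) we get $|x-q|\le C\tau$, and also $\varepsilon H_q(x)\le-C\log(1-\tau)$ when $\tau<1$. Now use (2.1).

(3) The first bound is Pinsker's inequality. Together with (2), it gives the second bound when $\Lambda\le c$. When $\Lambda>c$, the second bound holds because $\Delta$ is bounded.

(4) Finiteness of $H_v(x)$ gives $S\subseteq\operatorname{supp}x$. Suppose a Wardrop flow $q$ supported in $\operatorname{supp}x$ used a path outside $S$. Then the entropy would have derivative $-\infty$ at $v$ in the direction $q-v$, contradicting minimality. The last assertion is the first-order condition in the feasible directions $\pm z$. ∎

## Appendix B. A Norm Adapted to the Paths

The construction below is in the spirit of the norms used by Dupuis and Ishii (1991) for the Skorokhod problem. The resulting estimate (5.4) is a perturbed, continuous-time relative of the finite-length theorem of Güntürk and Thao (2019) for relaxed projections.

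**Lemma B.1.** *Let $u_1,\dots,u_n$ be nonzero vectors in a $d$-dimensional Euclidean space. There are a norm $N$ and a number $c>0$ such that every subgradient $p$ of $N$ at a point $D$ satisfies $|p|\le1$ and*
$$\operatorname{sgn}\langle D,u_k\rangle\cdot\langle p,u_k\rangle\ge c\qquad\text{whenever }\langle D,u_k\rangle\ne0.$$

*Proof.* We may take the $u_k$ to be unit vectors. Let $F$ range over the intersections of the hyperplanes $u_k^\perp$, including the whole space, and write $p_F$ for the orthogonal projection of $p$ on $F$. Let $b$ be the least nonzero value of $|(u_k)_F|$. Choose $0=s_0<s_1<\dots<s_d<1$ increasing so fast that
$$c:=\min_{j<d}\big[b(s_{j+1}-s_j)^{1/2}-s_j^{1/2}\big]>0.$$
Let $N$ be the support function of the symmetric convex body
$$\mathcal K=\{p:\ |p_F|^2\le1-s_{\operatorname{codim}F}\text{ for all }F\}.$$

A subgradient $p$ at $D$ maximises $\langle D,\cdot\rangle$ over $\mathcal K$, so $|p|\le1$. By the Kuhn–Tucker conditions, $D$ is a nonnegative combination of those $p_F$ whose constraints are active.

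Let $u=u_k$ with $\langle D,u\rangle\ne0$. Then some active $F$, say of codimension $j$, has $\langle p_F,u\rangle$ of the same sign as $\langle D,u\rangle$. The subspace $F\cap u^\perp$ has codimension $j+1$, and therefore
$$|\langle p_F,u\rangle|=|u_F|\big(|p_F|^2-|p_{F\cap u^\perp}|^2\big)^{1/2}\ge b(s_{j+1}-s_j)^{1/2}.$$
On the other hand, $|p-p_F|^2\le1-|p_F|^2=s_j$. So $\langle p,u\rangle$ has the required sign and absolute value at least $c$. ∎

## References

- Benaïm, M., Hahn, L. and Tough, O. (2026). Stochastic extinction: convergence in distribution. arXiv:2611.34034.
- Bravo, M. and Mertikopoulos, P. (2017). On the robustness of learning in games with stochastically perturbed payoff observations. *Games Econom. Behav.* **103**, 41–66.
- Cauvin, P.-L., Legacci, D. and Mertikopoulos, P. (2025). The impact of uncertainty on regularized learning in games. arXiv:2506.13286.
- Csiszár, I. (1975). I-divergence geometry of probability distributions and minimization problems. *Ann. Probab.* **3**, 146–158.
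- Dupuis, P. and Ishii, H. (1991). On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications. *Stochastics Stochastics Rep.* **35**, 31–62.
- Güntürk, C. S. and Thao, N. T. (2019). Unrestricted iterations of relaxed projections in Hilbert space: regularity, absolute convergence, and statistics of displacements. arXiv:1901.07516.
- Hening, A. and Nguyen, D. H. (2018). Coexistence and extinction for stochastic Kolmogorov systems. *Ann. Appl. Probab.* **28**, 1893–1942.
- Hofbauer, J. and Imhof, L. A. (2009). Time averages, recurrence and transience in the stochastic replicator dynamics. *Ann. Appl. Probab.* **19**, 1347–1368.
- Hofbauer, J., Sorin, S. and Viossat, Y. (2009). Time average replicator and best-reply dynamics. *Math. Oper. Res.* **34**, 263–269.
- Imhof, L. A. (2005). The long-run behavior of the stochastic replicator dynamics. *Ann. Appl. Probab.* **15**, 1019–1045.
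- Kulik, A. and Scheutzow, M. (2015). A coupling approach to Doob's theorem. *Rend. Lincei Mat. Appl.* **26**, 83–92.
- Li, Z., Wang, T. and Arora, S. (2021). What happens after SGD reaches zero loss? A mathematical framework. arXiv:2110.06914.
- Lotidis, K., Mertikopoulos, P., Bambos, N. and Blanchet, J. (2025). Multi-agent learning under uncertainty: recurrence vs. concentration. arXiv:2512.08132.
- [MM] Mertikopoulos, P. and Moustakas, A. L. (2009). Balancing traffic in networks: redundancy, learning and the effect of stochastic fluctuations. arXiv:0912.4012.
- Mertikopoulos, P. and Staudigl, M. (2018). On the convergence of gradient-like flows with noisy gradient input. *SIAM J. Optim.* **28**, 163–197.
- Mertikopoulos, P. and Viossat, Y. (2016). Imitation dynamics with payoff shocks. *Internat. J. Game Theory* **45**, 291–320.
- Pillaud-Vivien, L., Reygner, J. and Flammarion, N. (2022). Label noise (stochastic) gradient descent implicitly solves the Lasso for quadratic parametrisation. arXiv:2206.09841.
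- Ramirez Osorio, J. (2026). Coexistence and extinction in stochastic Lotka–Volterra systems with Volterra–Lyapunov stable interactions. arXiv:2610.28174.
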